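\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newcommand\A{\mathbf A}
\newcommand\PP{\mathbb P}
\newcommand\QQ{\mathbb Q}
\newcommand\QZ{\mathbb Q/\mathbb Z}
\newcommand\OO{\mathcal O}
\newcommand\cN{\mathcal N}
\newcommand\cX{\mathcal X}
\newcommand\zz{\mathbf z}
\newcommand\kbar{{\bar k}}
\DeclareMathOperator\Br{Br}
\DeclareMathOperator\Cor{Cor}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\inv{inv}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\ev{ev}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{terminology}{Terminology}
\newtheorem*{hyp}{Hypothesis $(\mathrm H_1)$}
\numberwithin{equation}{section}

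\begin{document}

\title[A short proof of a fibration theorem]{A short proof of a fibration theorem\\ for rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wei's theorem on rational points of rationally connected fibrations over the projective line. The theorem assumes either strong approximation for certain norm varieties or the homogeneous form of Schinzel's hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

For a smooth proper variety $X$ over a number field $k$, the closure of $X(k)$ in $X(\A_k)$ lies in the Brauer--Manin set $X(\A_k)^{\Br(X)}$ (\cite{Man71}). Colliot-Th\'el\`ene \cite{CT03} conjectured that the two sets coincide when $X$ is rationally connected. Given a morphism $f:X\to\PP^1_k$, the fibration method tries to pass from this property for the fibers to the same property for $X$.

There are two difficulties. The first comes from the fibers which are not \emph{split}, that is, which have no geometrically irreducible component of multiplicity $1$ (\cite{Sko96}). These were treated under Schinzel's hypothesis in \cite{CTS82,CTSS98,HSW14}. The second comes from the Brauer groups of the smooth fibers, which Harari \cite{Har94,Har97} was able to control when at most one geometric fiber lies in the non-split locus. Harpaz and Wittenberg \cite[\S9]{HW16} dealt with both at once, under a conjecture which follows from strong approximation for the following varieties.

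Take distinct monic irreducible polynomials $P_1,\dots,P_n\in k[t]$. Write $k_i=k(a_i)$, where $a_i$ is a root of $P_i$, and let $L_i/k_i$ be finite extensions. Let $F_i\subset R_{L_i/k}(\mathbb A^1)$ be the singular locus of the hypersurface $N_{L_i/k}=0$. For any $b_i\in k_i^*$, the equations
\begin{equation}\label{eq:W}
b_i(\lambda-a_i\mu)=N_{L_i/k_i}(\zz_i)\qquad(1\le i\le n)
\end{equation}
define a closed subvariety $W$ of $(\mathbb A^2_k\setminus\{0\})\times\prod_i\bigl(R_{L_i/k}(\mathbb A^1)\setminus F_i\bigr)$. It is said to be \emph{associated to the pairs} $(P_i,L_i)$. We denote by $g:W\to\PP^1_k$ the map given by $[\lambda:\mu]$.

From now on, $X$ is smooth, proper and geometrically integral, and $f:X\to\PP^1_k$ is dominant with rationally connected geometric generic fiber. We choose the coordinate $t$ so that the fiber at $\infty$ is split. Let $m_1,\dots,m_n$ be the closed points with non-split fiber, and let $P_i$ be the monic polynomial defining $m_i$. By \cite{GHS03}, the fiber over $m_i$ has a component $D_i$ of multiplicity $1$. We fix one, and let $L_i$ be the algebraic closure of $k_i$ in $k(D_i)$. Our aim is to reprove the following theorem of Wei \cite[Theorem 1.2]{Wei19}.

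\begin{theorem}\label{main}
Suppose that there is a Hilbert subset $H\subset\PP^1_k$ such that $X_c(k)$ is dense in $X_c(\A_k)^{\Br(X_c)}$ for all rational points $c$ of $H$. Suppose also that either
\begin{enumerate}[i)]
\item each variety $W$ associated to the pairs $(P_i,L_i)$ satisfies strong approximation off $v_0$, for almost all finite places $v_0$; or
\item each $L_i/k_i$ is cyclic, and $P_1,\dots,P_n$ satisfy Hypothesis $(\mathrm H_1)$.
\end{enumerate}
Then $X(k)$ is dense in $X(\A_k)^{\Br(X)}$.
\end{theorem}

Hypothesis $(\mathrm H_1)$ is the homogeneous form of Schinzel's hypothesis, and is stated in \S\ref{sec:schinzel}. Our statement of it corrects the one printed in \cite{Wei19}, which controls only the ratio of the two variables. That is too little for the proof in \cite{Wei19}, and in general also for ours; see Remark \ref{rem:wording}. The corrected statement is implied by Hypothesis $(\mathrm{HH}_1)$ of \cite{HW16}, under which case ii) was published in \cite{HWW22}.

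Let us compare with the known proofs. In \cite{Wei19}, case i) begins with a descent to a vertical torsor. One then takes abelian covers of the $D_i$ which split the residues of the relevant Brauer classes, adds up Frobenius elements of these covers over the places of bad reduction of $X_c$, and cancels the sum by the geometric Chebotarev theorem. Case ii) repeats the argument with the covers and adds a computation with commutators. Harpaz, Wei and Wittenberg obtain more general results. They deduce the conclusion from their Conjecture $\mathrm F_+$ by an argument modelled on \cite[Theorem 9.17]{HW16} (see \cite[Theorem 4.1]{HWW22}). They reach case ii) through an intermediate conjecture and a study of the unramified Brauer groups of norm tori (\cite[\S\S2, 5, 6]{HWW22}).

The proof below uses no descent theory, no covers of the $D_i$, no formula for the values of ramified classes on $X$, and no intermediate conjecture. In \S\ref{sec:reduction}, before any fiber is chosen, a pigeonhole argument shows that the only Brauer classes $\beta$ which matter are those that are constant on the local fibers of $f$ at almost all places. For such a class, $p_1^*\beta-p_2^*\beta$ is unramified on the fiber square of $f$, by the theorem of Harari which underlies the formal lemma. It follows that the residue of $\beta$ along $D_i$ is a character of $L_i$ whose two pull-backs to $L_i\otimes_{k_i}L_i$ agree. This is exactly what is needed to cancel the ramification of $\beta$ by a class coming from $W$ (\S\ref{sec:sa}) or, when the $L_i/k_i$ are cyclic, from $\mathbb A^2\setminus\{0\}$ (\S\ref{sec:schinzel}). The resulting classes vanish at integral points, so there is nothing to compute at the places of bad reduction.

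The reduction and the use of the fiber square seem to be new. Several other ideas are borrowed. Reserving places at which to correct the Brauer--Manin pairing is due to Harari \cite{Har94}, and was extended to conjugate components of a fiber in \cite[\S3]{Wei19}. Our pigeonhole argument imitates the proof of the formal lemma. The principle that classes with non-constant residue do not obstruct the Hasse principle on suitable fibers also appears in \cite{Bri18}. The classes $\Cor_{L_i/k}(\zz_i,\chi)$ and the use of totally split places are taken from \cite{Wei19}. The above condition on $L_i\otimes_{k_i}L_i$ occurs, as a criterion for unramifiedness on norm tori, in \cite[Proposition 2.1]{HWW22}. Lemma \ref{lem:lift} is an elementary counterpart of the duality step in \cite{HW16}. The reciprocity argument in \S\ref{sec:schinzel} is Hasse's, as used in \cite{CTS82,CTSS98}.

\begin{terminology}
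Finite sets $S$ of places always contain the archimedean places, $\OO_S$ is the ring of $S$-integers, and $k(v)$ is the residue field of $\OO_v$. A pair in $\OO_v^2$ is \emph{primitive} if one of its entries is a unit. For a finite abelian group $B$ we put $B^\vee=\Hom(B,\QZ)$. For a scheme $Z$ over $\PP^1_k$ and a subscheme $U\subset\PP^1_k$, we write $Z_U$ for the inverse image of $U$. For $\beta\in\Br(Z)$ and $x\in Z(k_v)$, we abbreviate $\inv_v\beta(x)$ to $\beta(x)$; this is a locally constant function of $x$. Any $\beta\in\Br(Z)$ extends to a model of $Z$ over some $\OO_S$, and so vanishes on the $\OO_v$-points of this model for $v\notin S$.

Apart from the classical theorems of Hilbert, Chebotarev and Lang--Weil, we use the following results. The earlier proofs depend on all of them as well.

\begin{enumerate}[(a)]
\item \emph{Residues} (\cite[Chapters 1 and 3]{CTS21}). For a smooth divisor $E$ on a smooth $k$-variety $Z$, the sequence
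$0\to\Br(Z)\to\Br(Z\setminus E)\to H^1(E,\QZ)$
is exact. Residues commute with smooth pull-back and with corestriction along finite \'etale maps. If $h$ is a function with divisor $E$ and $\chi\in H^1(Z,\QZ)$, the cyclic class $(h,\chi)$ has residue $\chi|_E$. This fixes our sign convention.

\item \emph{Harari's theorem} (\cite[Th\'eor\`eme 2.1.1]{Har94}, \cite[\S13.4]{CTS21}). Let $Z'$ be a dense open subset of a smooth geometrically integral $k$-variety $Z$. A class in $\Br(Z')$ which vanishes on $Z'(k_v)$ for almost all $v$ belongs to $\Br(Z)$.

\item \emph{The formal lemma}, a corollary of (b) (\cite[Corollaire 2.6.1]{Har94}, \cite[Theorem 13.4.3]{CTS21}). If moreover $Z$ is proper and $\Gamma\subset\Br(Z')$ is a finite subgroup, every open subset of $Z(\A_k)$ which meets $Z(\A_k)^{\Br(Z)}$ contains a point of $Z'(\A_k)^\Gamma$.

\item \emph{Finiteness and specialization} (\cite{Har97}, \cite[Lemma 8.6 and Proposition 4.1]{HW16}). In characteristic $0$, the Brauer group of a smooth proper rationally connected variety is finite modulo constants. Let $U\subset\PP^1_k$ be a dense open subset and $X_\eta$ the generic fiber of $f$. If a subgroup $B\subset\Br(X_U)$ surjects onto $\Br(X_\eta)/\Br(k(t))$, it surjects onto $\Br(X_c)/\Br(k)$ for all rational points $c$ of some Hilbert subset of $U$.

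\item \emph{Class field theory} (\cite{Tat67}). Let $C_K$ be the id\`ele class group of a number field $K$. The rule $\chi(\zeta)=\sum_w\inv_w(\zeta_w,\chi)$ identifies $H^1(K,\QZ)$ with the group of continuous characters of finite order of $C_K$. For a finite extension $L/K$, restriction to $L$ corresponds to composition with $N_{L/K}$, and $N_{L/K}(C_L)$ is open of finite index in $C_K$.
\end{enumerate}
\end{terminology}

\section{Reduction to Brauer classes constant on the fibers}\label{sec:reduction}

By (d), we can choose a dense open subset $U\subset\mathbb A^1_k$, over which $f$ is smooth with geometrically integral fibers, and a finite subgroup $B\subset\Br(X_U)$ which surjects onto $\Br(X_\eta)/\Br(k(t))$. Let $B_0\subset B$ be the subgroup of those $\beta$ such that, for almost all $v$, the function $\beta$ is constant on $X_t(k_v)$ for every $t\in U(k_v)$.

\begin{prop}\label{prop:red}
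Assume that the fibers of $f$ satisfy the first hypothesis of Theorem \ref{main}, and that the following holds.
\begin{itemize}
\item[$(*)$] Every open subset $\cN\subset X(\A_k)$ which meets $X(\A_k)^{\Br(X)}$ meets $X_c(\A_k)^{B_0}$ for some $c\in U(k)$.
\end{itemize}
Then $X(k)$ is dense in $X(\A_k)^{\Br(X)}$.
\end{prop}

\begin{lemma}\label{lem:switch}
Given a finite set $S$ of places, there are finitely many places outside $S$, forming a set $T$, and non-empty open sets $\cN_v\subset X(k_v)$ for $v\in T$, with the following property. Let $c\in U(k)$ and $(x_v)\in X_c(\A_k)^{B_0}$, with $x_v\in\cN_v$ for $v\in T$. Then $(x_v)$ can be changed at the places of $T$ into a point of $X_c(\A_k)^B$.
\end{lemma}

\begin{proof}
Let $\ev_v:X_U(k_v)\to B^\vee$ be the evaluation map, and put
\[
\Delta_v=\{\ev_v(q)-\ev_v(p):\ p,q\in X_U(k_v),\ f(p)=f(q)\}.
\]
Let $\Delta$ be the set of elements which lie in $\Delta_v$ for infinitely many $v$. As $B^\vee$ is finite, $\Delta_v\subset\Delta$ for almost all $v$. Hence $B_0$ is the annihilator of $\Delta$ in $B$, and so $\Delta$ generates the annihilator of $B_0$ in $B^\vee$.

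For each $\delta\in\Delta$, choose a set $T_\delta$ of $|B|$ places $v\notin S$ with $\delta\in\Delta_v$. We take the $T_\delta$ pairwise disjoint, and let $T$ be their union. For $v\in T_\delta$, write $\delta=\ev_v(q_v)-\ev_v(p_v)$ with $f(p_v)=f(q_v)$. Since $f$ is smooth at $q_v$, it has a $v$-adic local section $s_v$ through $q_v$. On a small open neighbourhood $\cN_v$ of $p_v$ we then have
\[
\ev_v(s_v(f(x)))=\ev_v(x)+\delta .
\]
Now let $(x_v)$ be as in the statement. The element $-\sum_v\ev_v(x_v)$ kills $B_0$, so it equals $\sum_{\delta}n_\delta\delta$ with $0\le n_\delta<|B|$. For each $\delta$, replace $x_v$ by $s_v(c)$ at $n_\delta$ of the places of $T_\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:red}]
The variety $X$ is rationally connected by \cite{GHS03}, so $X(\A_k)^{\Br(X)}$ is open by (d). It is therefore enough to find a rational point in any non-empty open set of the form
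\[
\cN=\prod_{v\in S}\cN_v\times\prod_{v\notin S}X(k_v)\subset X(\A_k)^{\Br(X)}.
\]
Let $T$ and $(\cN_v)_{v\in T}$ be given by Lemma \ref{lem:switch}. By (d), we may shrink $H$ so that $H\subset U$ and $X_c(\A_k)^B=X_c(\A_k)^{\Br(X_c)}$ for all rational points $c$ of $H$.

We recall how to force $c\in H$ by local conditions (cf.\ \cite{Eke90}). There is a connected Galois \'etale cover $R$ of a dense open subset of $U$, with group $G$, such that $c\in H$ whenever the fiber $R_c$ is connected. By Hilbert's theorem, $R_{c_0}$ is connected for some rational point $c_0$. For each conjugacy class of $G$, choose a place $v\notin S\cup T$ such that $X_{c_0}(k_v)\neq\emptyset$ and $R_{c_0}$ is unramified at $v$ with Frobenius in that class. Let $T'$ be the set of these places. For $v\in T'$, let $\cN_v$ be the set of $x\in X(k_v)$ such that the $G$-torsors $R_{f(x)}$ and $R_{c_0}$ are isomorphic over $k_v$. It is open and non-empty. If a rational point $c$ lies in $f(\cN_v)$ for all $v\in T'$, the image of $\Gal(\kbar/k)$ in $G$ defined by $R_c$ meets every conjugacy class. This image is then $G$, and $c\in H$.

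Apply $(*)$ to the non-empty open subset of $\cN$ defined by $x_v\in\cN_v$ for $v\in T\cup T'$. The resulting $c$ lies in $H$, and Lemma \ref{lem:switch} gives a point of $\cN\cap X_c(\A_k)^{\Br(X_c)}$. Hence $\cN$ meets $X_c(k)$.
\end{proof}

It remains to prove $(*)$ in the two cases of the theorem. The rest of this section serves both.

Write $\PP^1_k\setminus U=\{m_1,\dots,m_r\}$, with $r>n$ and $m_r=\infty$. For $i>n$, put $L_i=k_i=k(m_i)$ and choose a geometrically integral component $D_i$ of multiplicity $1$ of $X_{m_i}$. For $i<r$, let $a_i\in k_i$ be the value of $t$ and put $\ell_i=\lambda-a_i\mu$. Put $\ell_r=\mu$.

Let $X^0\subset X$ be the smooth locus of $f$, with all components of $X_{m_i}$ other than $D_i$ removed, for each $i$. Then $X^0\to\PP^1_k$ is smooth and $X^0_U=X_U$. The fiber $D_i^0$ over $m_i$ is a dense open subset of $D_i$. Being normal, it is an $L_i$-variety, and as such it is geometrically integral.

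\begin{lemma}\label{lem:res}
Let $\beta\in B_0$. The residue of $\beta$ along $D_i^0$ comes from a unique character $\chi_{\beta,i}\in H^1(L_i,\QZ)$. The two pull-backs of $\chi_{\beta,i}$ to $H^1(L_i\otimes_{k_i}L_i,\QZ)$ are equal.
\end{lemma}

\begin{proof}
The variety $X^0\times_{\PP^1}X^0$ is smooth over $\PP^1_k$ with geometrically integral generic fiber, so it is smooth and geometrically integral. Let $p_1,p_2$ be its projections. By the definition of $B_0$, the class $p_1^*\beta-p_2^*\beta$ vanishes on $(X_U\times_UX_U)(k_v)$ for almost all $v$. By (b), it extends to $X^0\times_{\PP^1}X^0$. The residue $\rho\in H^1(D_i^0,\QZ)$ of $\beta$ therefore satisfies
\begin{equation}\label{eq:square}
p_1^*\rho=p_2^*\rho\quad\text{on } D_i^0\times_{k_i}D_i^0 .
\end{equation}
Fixing a geometric point of the second factor, we see that $\rho$ vanishes on $D_i^0\otimes_{k_i}\kbar$, and hence on $D_i^0\otimes_{L_i}\kbar$. The first assertion follows from the exact sequence
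\[
0\to H^1(L_i,\QZ)\to H^1(D_i^0,\QZ)\to H^1(D_i^0\otimes_{L_i}\kbar,\QZ).
\]
The morphism $D_i^0\times_{k_i}D_i^0\to\Spec(L_i\otimes_{k_i}L_i)$ has geometrically integral fibers, so pull-back along it is injective on $H^1(-,\QZ)$. Thus \eqref{eq:square} gives the second assertion.
\end{proof}

Let $Y=X^0\times_{\PP^1}(\mathbb A^2_k\setminus\{0\})$, with points written $(x,\lambda,\mu)$. Consider the group
\[
A=\Bigl\{(\beta,\psi)\in B_0\times\prod_{i=1}^rH^1(k_i,\QZ):\ \psi_i|_{L_i}=\chi_{\beta,i}\text{ for all }i\Bigr\}.
\]
It is finite, because restriction from $k_i$ to $L_i$ has finite kernel. For $(\beta,\psi)\in A$, put
\[
\alpha_{\beta,\psi}=\beta-\sum_{i=1}^r\Cor_{k_i/k}(\ell_i,\psi_i)\in\Br(Y_U).
\]

\begin{lemma}\label{lem:formal}
For any $\cN$ as in $(*)$, there is a point $(y_v)=(x_v,\lambda_v,\mu_v)_v$ of $Y_U(\A_k)$ such that $(x_v)\in\cN$ and $\sum_v\alpha_{\beta,\psi}(y_v)=0$ for all $(\beta,\psi)\in A$.
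\end{lemma}

\begin{proof}
The map $(x,\lambda,\mu)\mapsto(x,\mu)$ identifies $Y_U$ with the open subset $X_U\times\mathbb G_m$ of $X\times\PP^1_k$. Since $\Br(X\times\PP^1_k)=\Br(X)$, we may apply (c) to $\cN\times\PP^1(\A_k)$.
\end{proof}

We fix a model $\cX^0\to\PP^1_{\OO_S}$ of $X^0\to\PP^1_k$, and keep this notation when $S$ grows. The next lemma is standard.

\begin{lemma}\label{lem:LW}
The following holds if $S$ is large enough. Let $v\notin S$ and let $(\lambda,\mu)\in\OO_v^2$ be primitive. Suppose that for each $i\le n$, and each place $w\mid v$ of $k_i$ with $\ord_w\ell_i(\lambda,\mu)>0$, the field $L_i$ has a place of degree $1$ over $w$. Then $[\lambda:\mu]$ lifts to $\cX^0(\OO_v)$.
\end{lemma}

\begin{proof}
For large $S$, the scheme $\cX^0$ is smooth over $\PP^1_{\OO_S}$, and the closure $\tilde m_i$ of $m_i$ is $\Spec\OO_{k_i,S}$. Moreover, the fibers of $\cX^0$ away from the $\tilde m_i$ are geometrically integral, and the inverse image of $\tilde m_i$ is an $\OO_{L_i,S}$-scheme with geometrically integral fibers. The Lang--Weil estimates \cite{LW54} are uniform in these finitely many families. So we may assume that all their closed fibers have rational points.

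If the reduction of $[\lambda:\mu]$ lies on $\tilde m_i$, it corresponds to a place $w$ of $k_i$ with residue field $k(v)$ and $\ord_w\ell_i(\lambda,\mu)>0$. By assumption, or trivially if $i>n$, some place of $L_i$ over $w$ has the same residue field. Thus in all cases the fiber of $\cX^0$ over the reduction of $[\lambda:\mu]$ has a $k(v)$-point. Hensel's lemma lifts it to an $\OO_v$-point over $[\lambda:\mu]$.
\end{proof}

\section{Under strong approximation, and an unconditional result}\label{sec:sa}

Fix a finite Galois extension $F/k$ which contains the cyclic extension of $L_i$ defined by $\chi_{\beta,i}$, for all $\beta\in B_0$ and $i\le r$. Then $\chi_{\beta,i}$ becomes trivial under every $k$-embedding $L_i\to F$.

\begin{prop}\label{prop:sa}
Assume that for each $W$ associated to the pairs $(P_i,L_i)$ and each finite set $S$ of places, there is a set $\Sigma$ of places outside $S$, all totally split in $F$, such that $W$ satisfies strong approximation off $\Sigma$. Then $(*)$ holds.
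\end{prop}

Let $W$ be any variety associated to the pairs $(P_i,L_i)$. For $i>n$, put $\zz_i=\ell_i$ and $b_i=1$. Then for every $i\le r$, we may view $\zz_i$ as a regular function on $W\otimes_kL_i$, with $N_{L_i/k_i}(\zz_i)=b_i\ell_i$. Let $Z=X^0\times_{\PP^1}W$. For $\beta\in B_0$, put
\[
\gamma_\beta=\sum_{i=1}^r\Cor_{L_i/k}(\zz_i,\chi_{\beta,i})\in\Br(W_U).
\]

\begin{lemma}\label{lem:unram}
For every $\beta\in B_0$, the class $\beta-\gamma_\beta\in\Br(Z_U)$ belongs to $\Br(Z)$.
\end{lemma}

\begin{proof}
Over $\kbar$, the variable $\zz_i$ has coordinates $z_{i,\sigma}$ indexed by the $k$-embeddings $\sigma:L_i\to\kbar$. The equations become $\prod_{\sigma\mid\tau}z_{i,\sigma}=\tau(b_i\ell_i)$, where $\tau$ runs over the $k$-embeddings of $k_i$. For fixed $i$, at most one $z_{i,\sigma}$ vanishes at any point of $W$. For $i\le n$ this is the effect of removing $F_i$, and for $i>n$ it holds because the forms $\tau(\ell_i)$ are pairwise non-proportional. It follows that $W$ is smooth over $\mathbb A^2\setminus\{0\}$, hence over $\PP^1_k$, and that $W_{m_i}\otimes_k\kbar$ is the disjoint union of the subschemes $z_{i,\sigma}=0$.

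In other words, the zero scheme of $\zz_i$ on $W\otimes_kL_i$ maps isomorphically onto $W_{m_i}$. This makes $W_{m_i}$ an $L_i$-scheme, compatibly with its $k_i$-structure since $\ell_i$ vanishes where $\zz_i$ does. By (a), the residue of $\gamma_\beta$ along $W_{m_i}$ is the pull-back of $\chi_{\beta,i}$.

Both projections of $Z$ are smooth, and $Z_{m_i}=D_i^0\times_{k_i}W_{m_i}$ is a scheme over $L_i\otimes_{k_i}L_i$. The residues of $\beta$ and $\gamma_\beta$ along $Z_{m_i}$ come from the two pull-backs of $\chi_{\beta,i}$ to this algebra. They are equal by Lemma \ref{lem:res}.
\end{proof}

\begin{lemma}\label{lem:lift}
For any $\cN$ as in $(*)$, there are a variety $W$ associated to the pairs $(P_i,L_i)$ and a point $(x_v,\omega_v)_v\in Z_U(\A_k)$, with $(x_v)\in\cN$, which is orthogonal to $\beta-\gamma_\beta$ for all $\beta\in B_0$.
\end{lemma}

\begin{proof}
Consider the homomorphism
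\[
\Phi:\prod_{i=1}^rC_{L_i}\to B_0^\vee\times\prod_{i=1}^rC_{k_i},\qquad
\zeta\mapsto\Bigl(\beta\mapsto\sum_i\chi_{\beta,i}(\zeta_i),\ \bigl(N_{L_i/k_i}\zeta_i\bigr)_i\Bigr).
\]
Its image contains $0\times\prod_iN_{F/k_i}(C_F)$, so it is open of finite index. It is therefore the common kernel of the continuous characters of finite order which vanish on it. By (e), the continuous characters of finite order of the target are the maps
\[
(\theta,\xi)\mapsto\theta(\beta)-\sum_i\psi_i(\xi_i),\qquad \beta\in B_0,\quad\psi_i\in H^1(k_i,\QZ).
\]
Such a character sends $\Phi(\zeta)$ to $\sum_i(\chi_{\beta,i}-\psi_i|_{L_i})(\zeta_i)$. So it vanishes on the image of $\Phi$ if and only if $(\beta,\psi)\in A$.

Take $(x_v,\lambda_v,\mu_v)_v$ as in Lemma \ref{lem:formal}. Put $\theta(\beta)=\sum_v\beta(x_v)$, and let $\xi_i$ be the id\`ele $(\ell_i(\lambda_v,\mu_v))_v$ of $k_i$. Since corestriction preserves local invariants, that lemma says that $A$ kills $(\theta,\xi)$. Hence $(\theta,\xi)$ is in the image of $\Phi$. This means that there are id\`eles $\zeta_i$ of $L_i$ and elements $b_i\in k_i^*$ with
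\[
N_{L_i/k_i}\zeta_i=b_i\xi_i,\qquad \sum_i\chi_{\beta,i}(\zeta_i)=\sum_v\beta(x_v)\quad\text{for all }\beta\in B_0.
\]
For $i>n$ we divide $\zeta_i$ by $b_i$, and so assume $b_i=1$. Let $W$ be defined by $b_1,\dots,b_n$. By the first equality, the points $\omega_v=(\lambda_v,\mu_v,\zeta_{1,v},\dots,\zeta_{n,v})$ form an adelic point of $W_U$. The second equality reads $\sum_v\gamma_\beta(\omega_v)=\sum_v\beta(x_v)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sa}]
Let $W$ and $(x_v,\omega_v)_v$ be given by Lemma \ref{lem:lift}. Choose $S$ such that $F/k$ is unramified and the $b_i$ are units outside $S$, the $a_i$ are $S$-integers, and Lemma \ref{lem:LW} applies. Shrinking $\cN$ around $(x_v)$, we may assume that it imposes conditions only at places of $S$. Let $\mathcal W$ be the model of $W$ over $\OO_S$ given by the same equations and open conditions, and let $\mathcal Z=\cX^0\times_{\PP^1}\mathcal W$. After enlarging $S$, we have for all $\beta\in B_0$:
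\begin{enumerate}[(1)]
\item $\beta-\gamma_\beta$ extends to $\mathcal Z$, by Lemma \ref{lem:unram};
\item the pull-back of $\beta$ to $F$ extends to $\cX^0\otimes\OO_{F,S}$, since its residues on $X^0\otimes_kF$ vanish;
\item $(x_v,\omega_v)\in\mathcal Z(\OO_v)$ for $v\notin S$.
\end{enumerate}
By (1) and (3), $\sum_{v\in S}(\beta-\gamma_\beta)(x_v,\omega_v)=0$.

Let $\Sigma$ be as in the statement. There is a point $\omega\in W(k)$ which is as close as we wish to $\omega_v$ for $v\in S$ and lies in $\mathcal W(\OO_v)$ for $v\notin S\cup\Sigma$. Then $c=g(\omega)$ lies in $U(k)$. For $v\in S$, the implicit function theorem gives $x'_v\in X_c(k_v)$ close to $x_v$, so that
\begin{equation}\label{eq:S}
\sum_{v\in S}(\beta-\gamma_\beta)(x'_v,\omega)=0.
\end{equation}
For each $v\notin S$ we now find $x'_v\in X_c(k_v)$ with $(\beta-\gamma_\beta)(x'_v,\omega)=0$ for all $\beta\in B_0$.

Suppose $v\notin\Sigma$. At most one geometric coordinate of $\zz_i(\omega)$ vanishes modulo $v$. So any place of $L_i$ over $v$ which divides $\zz_i(\omega)$ has residue field $k(v)$. By \eqref{eq:W}, there is such a place over each place $w\mid v$ dividing $\ell_i(\omega)$. Lemma \ref{lem:LW} gives $x'_v\in\cX^0(\OO_v)$ over $c$. Then $(x'_v,\omega)\in\mathcal Z(\OO_v)$, and we conclude by (1).

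Suppose $v\in\Sigma$. Then $v$ splits completely in each $L_i$, so Lemma \ref{lem:LW} again gives $x'_v\in\cX^0(\OO_v)$ over $c$. Since $F$ embeds in $k_v$, we have $\beta(x'_v)=0$ by (2). The class $\gamma_\beta$ vanishes over $F$, hence over $k_v$.

Thus $(x'_v)\in\cN$, and \eqref{eq:S} holds with the sum taken over all places. As $\omega$ is a rational point, $\sum_v\inv_v\gamma_\beta(\omega)=0$. Therefore $(x'_v)\in X_c(\A_k)^{B_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in case i)]
Infinitely many places split completely in $F$, so the assumption of Proposition \ref{prop:sa} holds with $\Sigma=\{v_0\}$ for a suitable $v_0$. Now apply Proposition \ref{prop:red}.
\end{proof}

\begin{cor}[\cite{Wei19,HWW22}]
If $\sum_{i\le n}\deg P_i\le2$, condition i) holds. So in this case Theorem \ref{main} needs only its hypothesis on the fibers.
\label{cor:rank}
\end{cor}

\begin{proof}
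The linear map $(b_i\ell_i)_{i\le n}:\mathbb A^2_k\to\prod_{i\le n}R_{k_i/k}(\mathbb A^1)$ is surjective. Hence $W$ is an affine space with a closed subset of codimension at least $2$ removed. Such a variety satisfies strong approximation off any place, by a lemma of Cao--Xu and Wei (see \cite[Lemma 1.8]{HW16}).
\end{proof}

\section{Under Schinzel's hypothesis}\label{sec:schinzel}

For $i\le n$, let $P_i(\lambda,\mu)=N_{k_i/k}(\ell_i)$ be the homogenization of $P_i$.

\begin{hyp}
Let $S$ be a sufficiently large finite set of places and $e\ge1$ an integer. For each $v\in S$, let a non-empty open subset of $k_v^2\setminus\{0\}$ be given. Then there is a pair $(\lambda_0,\mu_0)\in\OO_S^2$ such that:
\begin{enumerate}[(1)]
\item for each $v\in S$, the given open set contains $u_v^e(\lambda_0,\mu_0)$ for some $u_v\in k_v^*$;
\item for each $i\le n$, the valuation of $P_i(\lambda_0,\mu_0)$ is $0$ at all places outside $S$, with at most one exception, where it is $1$.
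\end{enumerate}
\end{hyp}

Hypothesis $(\mathrm{HH}_1)$ of \cite[\S9.2]{HW16}, which is a consequence of Schinzel's hypothesis, implies this. Indeed, it approximates the vector itself at the finite places of $S$. At an archimedean place it does so up to a scalar, positive if the place is real, and such a scalar is an $e$-th power.

\begin{prop}\label{prop:sch}
If the extensions $L_i/k_i$ are cyclic and $P_1,\dots,P_n$ satisfy $(\mathrm H_1)$, then $(*)$ holds.
\end{prop}

\begin{lemma}\label{lem:cyclic}
The classes $\alpha_{\beta,\psi}$ belong to $\Br(Y)$. If the $L_i/k_i$ are cyclic, the projection $A\to B_0$ is surjective.
\end{lemma}

\begin{proof}
On $\mathbb A^2\setminus\{0\}$, the class $\Cor_{k_i/k}(\ell_i,\psi_i)$ is ramified only over $m_i$, with residue $\psi_i$. Both projections of $Y$ are smooth. So the residue of $\alpha_{\beta,\psi}$ along the $L_i$-scheme $Y_{m_i}$ comes from $\chi_{\beta,i}-\psi_i|_{L_i}$, which is zero.

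Suppose that $L_i/k_i$ is cyclic with group $G_i$. Then $L_i\otimes_{k_i}L_i=\prod_{G_i}L_i$, and Lemma \ref{lem:res} says that $\chi_{\beta,i}$ is $G_i$-invariant. We conclude by the exact sequence
\[
H^1(k_i,\QZ)\to H^1(L_i,\QZ)^{G_i}\to H^2(G_i,\QZ)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sch}]
If $n=0$, Corollary \ref{cor:rank} and Proposition \ref{prop:sa} apply. Assume $n\ge1$, and take $(y_v)=(x_v,\lambda_v,\mu_v)_v$ as in Lemma \ref{lem:formal}. Choose $S$ so that $(\mathrm H_1)$ and Lemma \ref{lem:LW} apply, the $a_i$ are $S$-integers, and the $L_i/k$ are unramified outside $S$. As before, we may assume that $\cN$ imposes conditions only at places of $S$. Let $\mathcal Y=\cX^0\times_{\PP^1}(\mathbb A^2\setminus\{0\})_{\OO_S}$. By Lemma \ref{lem:cyclic}, we may also assume that all $\alpha_{\beta,\psi}$ extend to $\mathcal Y$, and that $y_v\in\mathcal Y(\OO_v)$ for $v\notin S$. Then $\sum_{v\in S}\alpha_{\beta,\psi}(y_v)=0$.

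The subgroup $\OO_S$ of $\prod_{v\in S}k_v$ is discrete and closed. After moving the $y_v$ slightly for $v\in S$, we may thus assume that $(1/P_1(f(x_v)))_{v\in S}\notin\OO_S$.

Multiplying $(\lambda,\mu)$ by a scalar $u$ changes $\alpha_{\beta,\psi}$ by $-(u,\sum_i\Cor_{k_i/k}\psi_i)$. Choose $e\ge1$ such that
\begin{equation}\label{eq:e}
e\sum_{i=1}^r\Cor_{k_i/k}\psi_i=0\qquad\text{for all }(\beta,\psi)\in A.
\end{equation}
Then the values of the $\alpha_{\beta,\psi}$ are unchanged when $(\lambda,\mu)$ is multiplied by an $e$-th power. Apply $(\mathrm H_1)$ with this $e$ to small neighbourhoods of the $(\lambda_v,\mu_v)$. We obtain $(\lambda_0,\mu_0)\in\OO_S^2$ such that $c=\lambda_0/\mu_0$ lies in $U(k)$ and $1/P_1(c)\notin\OO_S$. For $v\in S$, the implicit function theorem gives $x'_v\in X_c(k_v)$ close to $x_v$, and
\begin{equation}\label{eq:S2}
\sum_{v\in S}\alpha_{\beta,\psi}(x'_v,\lambda_0,\mu_0)=0\qquad\text{for all }(\beta,\psi)\in A.
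\end{equation}

The pair $(\lambda_0,\mu_0)$ is primitive at every $v\notin S$. Otherwise $\ord_vP_1(\lambda_0,\mu_0)\ge\deg P_1$, so that $P_1$ is linear and $v$ is its exceptional place. Then $1/P_1(c)=\mu_0/P_1(\lambda_0,\mu_0)$ would lie in $\OO_S$.

Let $i\le n$. The $S$-integer $\ell_i(\lambda_0,\mu_0)$ has norm $P_i(\lambda_0,\mu_0)$. So it is a unit outside $S$, except possibly at one place $w_i$ of $k_i$, where it is a uniformizer. Let $\varphi$ be a character of $\Gal(L_i/k_i)$. The group $A$ contains the element with $\beta=0$, $\psi_i=\varphi$ and $\psi_j=0$ for $j\ne i$. By \eqref{eq:S2}, the invariants of $(\ell_i(\lambda_0,\mu_0),\varphi)\in\Br(k_i)$ at the places over $S$ add up to $0$. By the reciprocity law its invariant at $w_i$ is $0$, that is, $\varphi$ kills the Frobenius element at $w_i$. This holds for every $\varphi$, so $w_i$ splits completely in $L_i$.

Lemma \ref{lem:LW} now gives $x'_v\in\cX^0(\OO_v)$ over $c$ for every $v\notin S$. Then $(x'_v,\lambda_0,\mu_0)\in\mathcal Y(\OO_v)$, so \eqref{eq:S2} holds with the sum taken over all places. Since $(\lambda_0,\mu_0)\in k^2$, the terms $\Cor_{k_i/k}(\ell_i,\psi_i)$ contribute $0$ to this sum. Hence $\sum_v\beta(x'_v)=0$ for all $(\beta,\psi)\in A$. By Lemma \ref{lem:cyclic}, we obtain $(x'_v)\in\cN\cap X_c(\A_k)^{B_0}$.
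\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in case ii)]
Combine Propositions \ref{prop:sch} and \ref{prop:red}.
\end{proof}

\begin{remark}\label{rem:wording}
The hypothesis printed in \cite[\S3]{Wei19} approximates only $[\lambda_0:\mu_0]$, which is the case $e=1$ of ours. Our proof uses a single integer $e$ satisfying \eqref{eq:e}, so the printed wording suffices whenever \eqref{eq:e} holds with $e=1$. We do not claim that it suffices in general, because it need not produce a locally soluble fiber.

For example, take the conic bundle $y^2-5z^2=t(t-1)$ over $\QQ$, any $S\supset\{\infty,2,5\}$, and any $(\lambda_v,\mu_v)_{v\in S}$ with $\lambda_v\ne0$. For the forms $\lambda$ and $\lambda-\mu$, Hypothesis $(\mathrm H_1)$ follows from the prime number theorem in arithmetic progressions. Apply it with $e=2$, first near these data and then near the data obtained by doubling $(\lambda_5,\mu_5)$. As above, we can take both pairs primitive outside $S$. Both satisfy the printed conditions for the original data. Since the Hilbert symbol $(2,5)_5$ is $-1$, reciprocity shows that for one of the two pairs $\lambda_0$ has a prime factor $p\notin S$ which is inert in $\QQ(\sqrt5)$. Then $\ord_p(c(c-1))=1$, and $X_c(\QQ_p)=\emptyset$. So the splitting asserted in \cite[Lemma 3.3]{Wei19} does not follow from the printed wording; the reciprocity computation there leaves out the places dividing $\mu_0$.
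\end{remark}

\end{document}
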